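\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Sch}{\textsc{Schrijver}}
\newcommand{\Kne}{\textsc{Kneser}}
\newcommand{\PPA}{\mathsf{PPA}}
\newcommand{\Explore}{\mathsf{Explore}}
\newcommand{\Retrieve}{\mathsf{Retrieve}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{{\bf Finding Monochromatic Edges in Schrijver Graphs\\ with $n-O(k)$ Colors}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the $\Sch(n,k,m)$ problem, an oracle assigns one of $m \leq n-2k+1$ colors to each independent set of size $k$ in the $n$-cycle, and two disjoint sets of equal color have to be found. Haviv gave a polynomial-time algorithm for $m=O(n/k)$ and asked whether one exists for $m=\lfloor n/2\rfloor-2k+1$.

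We give a randomized polynomial-time algorithm for every $m \leq n-32k$. We also give such algorithms for $m=\lfloor n/2\rfloor-2k+1$, and for $m=\Omega_\eps(n)$ whenever $n\geq(2+\eps)k$. The first bound is optimal up to the constant $32$. Moreover, this constant cannot be made arbitrarily close to $2$: for some $\delta>0$, the problem with $n-(2+\delta)k$ colors requires $2^{\Omega(n)}$ queries.
\end{abstract}

\section{Introduction}

The Kneser graph $K(n,k)$ is the disjointness graph of the $k$-subsets of $[n]=\{1,\ldots,n\}$. A subset of $[n]$ is {\em stable} if no two of its elements are consecutive modulo $n$, and the stable $k$-subsets induce the Schrijver graph $S(n,k)$. For $n\geq 2k$, both graphs have chromatic number $n-2k+2$, by theorems of Lov\'asz~\cite{Lovasz} and Schrijver~\cite{Schrijver}. Every coloring with fewer colors therefore has a monochromatic edge. The proofs are topological, and they do not tell us how to locate such an edge without inspecting exponentially many vertices.

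Let $\Kne(n,k,m)$ and $\Sch(n,k,m)$ denote the problems of finding a monochromatic edge in a given $m$-coloring of $K(n,k)$ and $S(n,k)$, respectively. For $m=n-2k+1$, the former was introduced by Deng, Feng, and Kulkarni~\cite{DFK}, and the latter was proved $\PPA$-complete by Haviv~\cite{HFair}. This raises the question of how far $m$ must fall below the chromatic number for the search to become easy.

The question was taken up by Haviv in~\cite{HCycles}. Theorem~1.1 of that paper solves $\Sch(n,k,m)$ deterministically in time $n^{O(d)}$ for $m<d\cdot\lfloor\frac{n}{2k+d-2}\rfloor$. This gives polynomial time for $m=O(n/k)$, which is only a constant number of colors when $k$ is proportional to $n$. For small $k$ more is known. The element elimination method of~\cite{HFPT} gives a randomized polynomial-time algorithm when $n-m$ exceeds a large multiple of $k^4$, or of $k^3$ for Kneser graphs (see~\cite[Section~3]{HCycles}). Special attention was paid to $m=\lfloor n/2\rfloor-2k+1$. With this number of colors, the Schrijver problem reduces to $\Kne(n,k,n-2k+1)$~\cite{HCycles} and belongs to $\PPA$-$3$~\cite{HCons}. The existence of an efficient algorithm for it was left open in~\cite{HCycles}.

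\subsection{Our Contribution}

Our main result says that it suffices for $m$ to fall $O(k)$ below the chromatic number.

\begin{theorem}\label{thm:main}
There is a randomized polynomial-time algorithm for $\Sch(n,k,m)$ with $m\leq n-32k$, and one for $\Kne(n,k,m)$ with $m\leq n-16k$.
\end{theorem}

The method also applies when $n/k$ is small. It answers the question of~\cite{HCycles} for all $n$ and $k$, and it handles a linear number of colors as soon as $n/k$ is bounded away from $2$.

\begin{theorem}\label{thm:half}
There is a randomized polynomial-time algorithm for $\Sch(n,k,\lfloor n/2\rfloor-2k+1)$.
\end{theorem}

\begin{theorem}\label{thm:linear}
For every $\eps>0$, there are $\delta>0$ and a randomized polynomial-time algorithm for $\Sch(n,k,m)$ with $n\geq(2+\eps)k$ and $m\leq\delta n$.
\end{theorem}

In view of the chromatic number, one might hope to replace the constant $32$ by $2+\eps$. We show unconditionally that this is impossible.

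\begin{theorem}\label{thm:lower}
There is a constant $\delta>0$ such that for infinitely many $n$, there are $k$ and $m\leq n-(2+\delta)k$ for which every randomized algorithm for $\Sch(n,k,m)$ makes $2^{\Omega(n)}$ queries.
\end{theorem}

Thus the infimum of the constants $C$ for which $n-Ck$ colors can be handled in randomized polynomial time lies in $(2,32]$. We do not determine its value. We also leave open whether our algorithms can be made deterministic, like that of~\cite[Theorem~1.1]{HCycles}.

\paragraph{Techniques.}
For each color $i$ we build a {\em finder}, an algorithm that looks for a vertex of color $i$ inside a random set $W$. If a finder succeeds on noticeably more than half of the sets, then running it on $W$ and on its complement gives a monochromatic edge. Our key estimate, Proposition~\ref{prop:finders}, says that the product of the failure probabilities of the finders is small. It is an algorithmic counterpart of Kleitman's argument~\cite{Kleitman} on unions of intersecting families.

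The difficulty is that we cannot test whether a given set contains a vertex of a given color. We overcome it in two steps. First, we explore a set $U$ and obtain numbers $\tau_i$, with a large sum, such that color $i$ can still be found after deleting any set of fewer than $\tau_i$ elements from $U$. Second, we steer $U$ so that fewer than $\tau_i$ of its elements lie outside $W$.

The steering procedure adapts the online tampering algorithms of Mahloujifar and Mahmoody~\cite{MM} and of Etesami, Mahloujifar, and Mahmoody~\cite{EMM}, and its guarantee has the form of Talagrand's inequalities~\cite{Talagrand}. When $n/k$ is large, we also discard colors together with popular elements, an idea taken from~\cite{HFPT}. The lower bound uses the path-following maps of Hirsch, Papadimitriou, and Vavasis~\cite{HPV}, with the path laid along codewords as in Rubinstein~\cite{Rubinstein} and with a cone construction in the spirit of Lin and Sternfeld~\cite{LS}. Viewing a stable set as a sequence of cuts follows~\cite{HFair}.

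\subsection{Outline}
Section~\ref{sec:prelim} fixes our conventions. Section~\ref{sec:finders} constructs the finders, and Section~\ref{sec:algo} uses them to prove Theorems~\ref{thm:main},~\ref{thm:half}, and~\ref{thm:linear}. Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Computational Model}

Colorings are accessed through an oracle, and polynomial time means polynomial in $n$. A randomized algorithm for a search problem has to succeed with probability at least $2/3$. Since solutions can be verified, repetition makes the failure probability exponentially small. If $k$ is bounded, exhaustive search takes polynomial time, so we assume that $k$ and $n$ exceed a sufficiently large constant. We ignore the rounding of real numbers, as polynomially many bits of precision suffice throughout. By Hoeffding's inequality, the mean of a $[0,1]$-valued random variable can be estimated within $\pm\eta$, except with probability $\beta$, from $O(\eta^{-2}\log(2/\beta))$ samples.

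\subsection{Random Sets}

A {\em $p$-random} subset of a set contains each element independently with probability $p$. The following definition covers all the distributions that we need. Except in the proof of Theorem~\ref{thm:linear}, the tokens are simply elements of $[n]$.

\begin{definition}
A {\em $(p,q)$-scheme} consists of at most $n$ {\em tokens}, split into a sequence of {\em cells}, and of two random sets of tokens, $W$ and $U$, as follows.
\begin{enumerate}
\item Either all cells have size $1$ and $W$ is $p$-random, or all cells have size $2$, $p=1/2$, and $W$ takes one uniformly random token from each cell independently.
\item The set $U$ is generated by visiting the cells in order and picking at most one token from each. Given the earlier picks, each token of the current cell is picked with an efficiently computable probability that is at most $q$, and with positive probability no token is picked.
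\end{enumerate}
The sets in the support of $U$ are called {\em feasible}.
\end{definition}

\section{Finding Vertices of a Prescribed Color}\label{sec:finders}

\subsection{Steering a Random Set}

The first lemma produces a feasible set on which a given function is large, while using few tokens outside $W$. It will be applied twice.

\begin{lemma}\label{lem:steer}
Fix constants $K>1$ and $a>0$, and consider a $(p,q)$-scheme with
\begin{equation}\label{eq:cond}
1-p+pK^{-a}\leq K^{-aqK}.
\end{equation}
Let $f(U)$ be the expected output of a randomized procedure that, given a feasible set $U$, returns a number in $[\delta,1]$. For every $\eta\in(0,1]$, there is a randomized algorithm that given $W$ returns a feasible set $U^*$ such that
\[ \E\bigg[\Big(\frac{K^{|U^*\setminus W|}}{f(U^*)}\Big)^{a}\bigg]\leq(1+\eta)\cdot\E[f(U)]^{-a}. \]
The left expectation is over $W$ and the coins of the algorithm. The running time and the number of calls to the procedure are polynomial in $n$, $1/\delta$, and $1/\eta$.
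\end{lemma}

\begin{proof}
For a possible sequence $h$ of picks in an initial segment of the cells, define its value by
\[V(h)=K^{-|h\setminus W|}\cdot\E[f(U)\mid h].\]
The algorithm visits the cells in order. At each cell, it estimates by sampling the values of the at most three possible extensions of the current $h$, and moves to the one with the largest estimate. It looks at the part of $W$ in a cell only when it reaches that cell.

Condition on the history before some cell, and let $V^*$ be the largest true value of an extension. We claim that
\begin{equation}\label{eq:step}
\E[(V^*)^{-a}]\leq V(h)^{-a}.
\end{equation}
We drop the common factor $K^{-|h\setminus W|}$ from all values. Let $F_0$ be the conditional expectation of $f$ after picking nothing, and let $F_e$ be the one after picking a possible token $e$. If no $F_e$ exceeds $F_0$, then $V^*\geq V(h)$. Otherwise, let $e$ maximize $F_e$. Let $B$ be the maximum of $F_0$, $F_e/K$, and, if the cell has another possible token $e'$, also $F_{e'}$. Then $x=F_e/B$ lies in $[1,K]$. Since $x-1\leq K\ln x$,
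\[ V(h)\leq qF_e+(1-q)B=B(1+q(x-1))\leq Bx^{qK}. \]
With probability $p$ we have $e\in W$ and $V^*\geq Bx$. Otherwise $V^*\geq B$, because $e'$, if it exists, then belongs to $W$. Hence $\E[(V^*)^{-a}]\leq B^{-a}(1-p+px^{-a})$. The inequality $1-p+px^{-a}\leq x^{-aqK}$ holds at $x=1$, and at $x=K$ by~\eqref{eq:cond}. It holds in between as well, since $\ln(1-p+px^{-a})$ is convex in $\ln x$. This proves~\eqref{eq:step}.

Take enough samples for the estimates in a step to be correct within a factor $1\pm\xi$, except with probability $\xi(\delta/K)^a$. Every extension has value at least $\delta V^*/K$. So the chosen extension $h'$ satisfies $\E[V(h')^{-a}]\leq(1+O(\xi))V(h)^{-a}$. The lemma follows by iterating over the cells, with $\xi$ a small constant multiple of $\eta/n$.
\end{proof}

\subsection{Colors that Survive Deletions}

Suppose that the $r$-subsets of a set $X$ are colored. If deleting $\tau_i$ elements destroys color $i$, for every $i$, then clearly $\sum_i\tau_i>|X|-r$. The next lemma is an efficient version of this observation.

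\begin{lemma}\label{lem:explore}
Fix $\eps\in(0,1)$, and let $1\leq L=O(\log n)$. There are randomized polynomial-time algorithms $\Explore$ and $\Retrieve$ with the following properties. Given a set $X$ with $|X|\leq n$ and a coloring of its $r$-subsets with $m\leq n$ colors, $\Explore$ returns a list $\calL$ of subsets of $X$ and real numbers $\tau_1,\ldots,\tau_m\in[0,L]$, such that:
\begin{enumerate}
\item\label{it:sound} With probability at least $1-2^{-n}$, for all $i\in[m]$ and $R\subseteq X$ with $|R|<\tau_i$, the call $\Retrieve(\calL,i,R)$ returns an $r$-subset of $X\setminus R$ of color $i$ with probability at least $1/2$.
\item\label{it:large} With probability at least $1-1/n$, either $\max_i\tau_i\geq L-1$ or $\sum_i\tau_i\geq(1-\eps)|X|-r-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $p=\eps/3$. For a power of two $K\geq4$, put $q=p/(2K\log_2K)$ and $b=1/(pq)$. Fix $K$ large enough that $b\leq K^{1+p}$. Condition~\eqref{eq:cond} holds with $a=1$, as $1-p+p/K\leq e^{-p/2}\leq K^{-qK}$. Define
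\[ \delta=\frac{b^{-L}}{8n^2},\qquad\beta=\frac1{4n^2},\qquad M=\Big\lceil\frac{\ln(2/\delta)}{\beta}\Big\rceil, \]
and note that $1/\delta$ and $M$ are polynomial in $n$. By the color of a subset of $X$ of size at least $r$ we mean the color of its first $r$ elements, in some fixed order. Smaller sets have no color.

\medskip\noindent{\em The quantities associated with a list.}
Let $Z$ be a $p$-random subset of $X$. Given a list $\calL$, let $D_i$ be the event that none of the sets $X\setminus(Y\cup Z)$ with $Y\in\calL$ has color $i$. For $z\subseteq Y\subseteq X$, define
\[ \phi_i(Y,z)=\Pr[D_i\mid Z\cap Y=z],\qquad P_i(Y)=\E\big[\phi_i(Y,Z\cap Y)^M\big]. \]
By the conditional Jensen inequality, $P_i$ is monotone: $Y\subseteq Y'$ implies $P_i(Y)\leq P_i(Y')$. Moreover, $P_i(Y)$ is the probability that $D_i$ holds for $M$ copies of $Z$ that agree on $Y$ and are otherwise independent. This experiment takes at most $M|\calL|$ queries.

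Let $\Phi_i$ be the mean of $P_i$ on a $q$-random subset of $X$, and let $t_i=-\log_b\max(\Phi_i,b^{-L})$. Call the list {\em unfinished} if
\[ \max_it_i<L\qquad\mbox{and}\qquad\sum_it_i<(1-\eps)|X|-r-1. \]
Extending the list shrinks the events $D_i$ and cannot decrease any $t_i$. So a finished list stays finished.

\medskip\noindent{\em Building the list.}
We start with the empty list and perform $\lceil16n^3/\delta\rceil$ rounds. In a round, we draw a $p$-random set $W\subseteq X$. For each $i$, we run the algorithm of Lemma~\ref{lem:steer} on this same $W$, with $U$ a $q$-random subset of $X$, $a=1$, $\eta=1/n$, and $f_i=\delta+(1-\delta)P_i$. Denoting the outputs by $Y_1,\ldots,Y_m$, we append $Y=W\cup Y_1\cup\cdots\cup Y_m$ to the list. The list is stored explicitly, so the total time is polynomial.

We claim that a round that starts with an unfinished list decreases $\sum_i\Pr[D_i]$ by at least $\delta/(8n)$ in expectation. Below, $D_i$, $\phi_i$, $P_i$, and $t_i$ refer to the start of the round. The mean of $f_i$ is at least $\Phi_i=b^{-t_i}$, so
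\begin{equation}\label{eq:Yi}
\E\big[K^{|Y_i\setminus W|}/f_i(Y_i)\big]\leq(1+1/n)\,b^{t_i}.
\end{equation}
This has two consequences. First, by $f_i\leq1$ and Jensen's inequality, $\E|Y_i\setminus W|\leq(1+p)t_i+1/n$. Since the list is unfinished,
\[ \E|Y\cup Z|\leq2p|X|+(1+p)\sum_it_i+1\leq\eps|X|+\sum_it_i+1\leq|X|-r. \]
An integer random variable in $[0,n]$ with mean at least $r$ is at least $r$ with probability at least $1/n$. Hence $\pi(Y)=\Pr_Z[\,|X\setminus(Y\cup Z)|\geq r\,]$ satisfies $\E[\pi(Y)]\geq1/n$.

Second, by~\eqref{eq:Yi} and Markov's inequality, $\Pr[f_i(Y_i)<2\delta]\leq4\delta b^L=1/(2n^2)$. If $f_i(Y_i)\geq2\delta$, then $P_i(Y)\geq P_i(Y_i)\geq\delta$. So, except with probability $1/(2n)$, we have $P_i(Y)\geq\delta$ for all $i$.

Fix such a $Y$, and let $E_i$ be the event that $X\setminus(Y\cup Z)$ has color $i$. Appending $Y$ decreases $\Pr[D_i]$ by $\Pr[D_i\cap E_i]$. Since $(1-\beta)^M\leq\delta/2$, we have $\phi_i(Y,Z\cap Y)\geq1-\beta$ with probability at least $\delta/2$. The event $E_i$ is independent of $Z\cap Y$, and therefore
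\[ \Pr[D_i\cap E_i]\geq\tfrac\delta2\,(\Pr[E_i]-\beta). \]
The total decrease is thus at least $\frac\delta2(\pi(Y)-\frac1{4n})$. For the other sets $Y$ it is nonnegative. Its expectation is then at least $\frac\delta2(\frac1n-\frac1{2n}-\frac1{4n})=\frac{\delta}{8n}$, as claimed.

The sum $\sum_i\Pr[D_i]$ lies in $[0,n]$. If the final list is unfinished, then so were all the earlier ones. By the claim and the number of rounds, this has probability at most $1/(2n)$.

\medskip\noindent{\em The output.}
For the final list, estimate each $\Phi_i$ within $\pm b^{-L}/(8n)$, with total failure probability at most $2^{-n}$. This determines $t_i$ within $\pm1/(4n)$, and allows us to output numbers $\tau_i\in[0,L]$ with
\[ t_i-\tfrac1n\leq\tau_i\leq\max\big(0,t_i-\tfrac1{2n}\big). \]
Item~\ref{it:large} follows. For Item~\ref{it:sound}, suppose that the estimates are correct and that $|R|<\tau_i$. By the monotonicity of $P_i$,
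\[ b^{-|R|-1/(2n)}\geq b^{-t_i}\geq\Phi_i\geq q^{|R|}P_i(R)\geq(pq)^{|R|}\phi_i(R,R)^M. \]
As $b=1/(pq)\geq e$, we get $\phi_i(R,R)\leq1-1/(4nM)$. In other words, with probability at least $1/(4nM)$ over $Z$, one of the sets $X\setminus(Y\cup Z\cup R)$ with $Y\in\calL$ has color $i$. The algorithm $\Retrieve$ tries $4nM$ independent choices of $Z$.
\end{proof}

\subsection{The Finders}

\begin{proposition}\label{prop:finders}
Fix constants $\lambda>0$ and $\eps\in(0,1)$, and let $n$ be sufficiently large. Consider a $(p,q)$-scheme with
\begin{equation}\label{eq:lambda}
1-p+pe^{-\lambda}\leq e^{-(1+\eps)\lambda q},
\end{equation}
and a coloring with $m\leq n$ colors of the $r$-sets that are contained in feasible sets. There are randomized polynomial-time algorithms $\calA_1,\ldots,\calA_m$, where $\calA_i(W)$ either returns an $r$-subset of $W$ of color $i$ or fails. Their failure probabilities $\rho_i$, taken over $W$ and their coins, satisfy
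\[ \min_i\rho_i\leq\frac14\qquad\mbox{or}\qquad\sum_{i=1}^m\ln\frac1{\rho_i}\geq\lambda\big((1-\eps)\E|U|-r\big)-O(1). \]
The hidden constant depends only on $\lambda$ and $\eps$.
\end{proposition}

\begin{proof}
Put $K=1+\eps$, $a=\lambda/\ln K$, and $L=1+3\log_Kn$, so that~\eqref{eq:lambda} is precisely~\eqref{eq:cond}. For a feasible set $U$, let $\tau_i(U)$ be the random numbers returned by $\Explore$ on $X=U$. Let $f_i(U)\in[1,K^L]$ be the expectation of $K^{\tau_i(U)}$ over the coins of $\Explore$. Write $\mu_i=\E[f_i(U)]$ for the mean over the random set $U$ of the scheme.

Given $W$, the algorithm $\calA_i$ applies Lemma~\ref{lem:steer} to $K^{-L}f_i$ with $\eta=1/n$. It obtains a set $U^*$ and puts $R=U^*\setminus W$. It then repeats the following $\lceil3n^2K^L\rceil$ times: run $\Explore$ on $U^*$ and call $\Retrieve(\calL,i,R)$. Any set found in this way lies in $U^*\setminus R\subseteq W$.

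Suppose that $f_i(U^*)\geq(1+1/n)K^{|R|}$. Then $\tau_i(U^*)>|R|$ with probability at least $1/(nK^L)$. By Item~\ref{it:sound} of Lemma~\ref{lem:explore}, each repetition succeeds with probability at least $1/(3nK^L)$, so $\calA_i$ fails with probability at most $e^{-n}$. Lemma~\ref{lem:steer} and Markov's inequality now give
\[ \rho_i\leq(1+1/n)^{a+1}\mu_i^{-a}+e^{-n}\leq(1+O(1/n))\,\mu_i^{-a}, \]
where we used $\mu_i\leq K^L=n^{O(1)}$.

If some $i$ has $\Pr[\tau_i(U)\geq L-1]\geq1/n^2$, then $\mu_i\geq n$ and $\rho_i\leq1/4$. Otherwise, by Item~\ref{it:large} of Lemma~\ref{lem:explore}, we have $\sum_i\tau_i(U)\geq(1-\eps)|U|-r-2$ with probability at least $1-2/n$. As $|U|\leq n$, it follows that $\sum_i\E[\tau_i(U)]\geq(1-\eps)\E|U|-r-4$. By Jensen's inequality, $a\ln\mu_i\geq\lambda\E[\tau_i(U)]$. Hence $\ln(1/\rho_i)\geq\lambda\E[\tau_i(U)]-O(1/n)$, and it remains to sum over $i$.
\end{proof}

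\section{Algorithms for the Generalized Schrijver Problem}\label{sec:algo}

\subsection{A Linear Number of Colors}

In this subsection $p=1/2$, so $W$ and its complement in the set of tokens have the same distribution. Running $\calA_i$ on both gives two disjoint sets of color $i$ with probability at least $1-2\rho_i$. Since we can try all colors repeatedly, it suffices to show that some $\rho_i$ is at most $0.499$.

\begin{proof}[Proof of Theorem~\ref{thm:half}]
The tokens are $1,\ldots,n-1$, in singleton cells. The set $U$ picks $j$ with probability $q=0.337$ if it did not pick $j-1$, and skips $j$ otherwise. Feasible sets are stable, so their $k$-subsets are colored. Summing $\Pr[j\in U]=q(1-\Pr[j-1\in U])$ over $j$ gives
\[\E|U|\geq\tfrac{q}{1+q}(n-1)\geq0.252(n-1).\]
Take $r=k$, $\lambda=\ln4$, and $\eps=0.001$. Condition~\eqref{eq:lambda} reads $0.625\leq4^{-0.337337}=0.626\ldots$, so Proposition~\ref{prop:finders} applies. Either some $\rho_i$ is at most $1/4$, or
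\[ \sum_i\log_2\frac1{\rho_i}\geq0.503n-2k-O(1)\geq1.005m. \]
In the latter case, some $\rho_i$ is at most $2^{-1.005}<0.499$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Choose an integer $s$ and constants $q,\eps'\in(0,1)$ with
\[ (1+\eps')q<\frac12\qquad\mbox{and}\qquad(1-\eps')\frac{2qs}{2s+1}>\frac1{2+\eps}. \]
Since $(1+e^{-\lambda})/2\leq e^{-\lambda/2+\lambda^2/8}$, condition~\eqref{eq:lambda} holds with $\eps'$ for a small constant $\lambda>0$.

Cut an initial segment of $[n]$ into $N=\lfloor n/(2s+1)\rfloor$ intervals of length $2s+1$. Each interval gives a cell with two tokens: the set of its elements in positions $1,3,\ldots,2s-1$, and the set of those in positions $2,4,\ldots,2s$. In each cell, $U$ picks each of the two tokens with probability $q$, so $\E|U|=2qN$. The union of a feasible set of tokens is stable. Put $r=\lceil k/s\rceil$, and give a set of $r$ tokens from distinct cells the color of the $k$ smallest elements of its union. Disjoint sets of tokens then correspond to adjacent vertices of $S(n,k)$.

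By our choices, $\lambda((1-\eps')2qN-r)-O(1)\geq cn$ for a constant $c>0$ and all large $n$. If $m\leq cn/\ln4$, then Proposition~\ref{prop:finders} gives an $i$ with $\rho_i\leq1/4$. We take $\delta=\min(c/\ln4,\eps/(2+\eps))$. The second term ensures that $m\leq n-2k$, so the instances left to exhaustive search also have solutions.
\end{proof}

\subsection{All but $O(k)$ Colors}

When $n/k$ is large, we first shrink the ground set. The next lemma identifies an element to discard. It combines the spectral approach to intersecting families (see Friedgut~\cite{Friedgut}) with a standard fourth moment estimate. For $p\leq1/2$, a {\em disjoint $p$-random pair} $(W,W')$ is obtained by independently placing each element in $W$, in $W'$, or in neither, with probabilities $p$, $p$, and $1-2p$.

\begin{lemma}\label{lem:popular}
Let $0<p\leq1/1000$, let $(W,W')$ be a disjoint $p$-random pair in a finite set $X$, and let $g:2^X\to[0,1]$. If $\E[g(W)]\geq p/4$ and $\E[g(W)g(W')]\leq p^2/160$, then some $j\in X$ satisfies $\E[g(W)\mid j\in W]\geq1/12$.
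\end{lemma}

\begin{proof}
By scaling $g$ down, we may assume that its mean is $\mu=p/4$. Let $x_j$ be the indicator of $j\in W$, and put $\chi_j=(x_j-p)/\sqrt{p(1-p)}$. Expand $g$ in the orthonormal basis of the products $\prod_{j\in S}\chi_j$. Its part of degree one is
\[ \ell=\sum_ja_j(x_j-p),\qquad\mbox{where } a_j=\E[g\mid x_j=1]-\E[g\mid x_j=0]. \]
Put $w=\E[\ell^2]$, and note that $w\leq\E[g^2]\leq\mu$. For $\theta=p/(1-p)$ we have $\E[\chi_j(W)\chi_j(W')]=-\theta$, so
\[ \frac{\mu^2}{10}\geq\E[g(W)g(W')]=\sum_{S\subseteq X}(-\theta)^{|S|}\widehat g(S)^2\geq\mu^2-\theta w-\theta^3\mu. \]
Hence $w/\mu\geq0.225(1-p)-\theta^2\geq1/5$. Let $\alpha=\max_j|a_j|$. By independence, $\E[\ell^4]\leq3w^2+\alpha^2w$. H\"older's inequality and $g^{4/3}\leq g$ give
\[w^4=\E[g\ell]^4\leq\mu^3(3w^2+\alpha^2w).\]
Therefore $\alpha^2\geq(w/\mu)^3-3w\geq\frac1{125}-\frac3{4000}>\frac1{144}$. Every $a_j$ is at least $-\mu/(1-p)>-1/12$, so some $a_j$ is at least $1/12$.
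\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The map $\{a_1<\cdots<a_{2k}\}\mapsto\{a_1,a_3,\ldots,a_{2k-1}\}$ is a homomorphism from $K(n,2k)$ to $S(n,k)$. It thus suffices to solve $\Kne(n,k,m)$. Allowing unused colors, we assume that $m=n-16k$.

The algorithm works in rounds. It maintains a set $X$, initially $[n]$, and a division of the colors into {\em active} and {\em retired} ones. Initially all colors are active. Every round except the last retires one color and removes one element from $X$. Writing $N=|X|$, there are therefore always $N-16k$ active colors.

In each round, we take the finders $\calA_1,\ldots,\calA_m$ of Proposition~\ref{prop:finders}, where $W$ and $U$ are a $p$-random and a $q$-random subset of $X$, and $r=k$. The parameters are as follows.
\[
\begin{array}{l|cccc}
 & p & q & \lambda & \eps\\\hline
\mbox{ordinary round: } N>20000k & 20k/N & 10k/N & 1 & 0.01\\
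\mbox{last round: } N\leq20000k & 1/2 & 0.99991/14 & 14\ln2 & 10^{-6}
\end{array}
\]
Condition~\eqref{eq:lambda} holds in the first row because $1-1/e>0.505$. It holds in the second because $\log_2(1+2^{-14})<8.9\cdot10^{-5}$. Let $\sigma_i=1-\rho_i$ denote the success probability of the current finder of color $i$.

\medskip\noindent{\em Retired colors.}
When color $i$ is retired, we store the current values $X_i$ and $p_i$ of $X$ and $p$, its current finder $\calA_i^{\rm old}$, and the removed element $j_i$. We will ensure that
\begin{equation}\label{eq:inv}
\calA_i^{\rm old}\mbox{ succeeds with probability at least $1/16$, conditioned on its input containing $j_i$.}
\end{equation}
Let $t=\lfloor1/(2p_i)\rfloor$. Run $\calA_i^{\rm old}$ on $W_1\cup\{j_i\},\ldots,W_t\cup\{j_i\}$, where the $W_s$ are independent $p_i$-random subsets of $X_i\setminus\{j_i\}$. All the runs fail with probability at most $e^{-t/16}\leq w_i$, where $w_i=2e^{-|X_i|/(640k)}$. The sizes $|X_i|$ are distinct and exceed $20000k$, so
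\begin{equation}\label{eq:weights}
\sum_{i\ \rm retired}w_i\leq1280k\cdot e^{-20000/640}<k/100.
\end{equation}

\medskip\noindent{\em The tests.}
Each round begins by running each of the following tests $n^3$ times. If a test finds a monochromatic edge, the algorithm returns it.
\begin{itemize}
\item For each color $i$, run $\calA_i$ independently on both members of a disjoint $p$-random pair in $X$. This finds an edge with probability at least $2\sigma_i-1$.
\item For each retired color $i$, perform the $t$ runs of $\calA_i^{\rm old}$ described above. Then put each element of $X\setminus(W_1\cup\cdots\cup W_t)$ in $W$ independently with probability $p/(1-p_i)^t\leq1$, and run $\calA_i(W)$. The set $W$ is a $p$-random subset of $X$, and it is disjoint from every $W_s\cup\{j_i\}$. So this finds an edge with probability at least $\sigma_i-w_i$.
\end{itemize}
If some test has success probability at least $n^{-2}$, then the algorithm finds an edge in this round, except with probability $e^{-n}$. Assume from now on that no test does. Then $\sigma_i\leq1/2+n^{-2}$ for all colors, so the second alternative of Proposition~\ref{prop:finders} holds, and $\ln(1/\rho_i)\leq1.5\sigma_i$. By~\eqref{eq:weights}, we also have
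\begin{equation}\label{eq:retired}
\sum_{i\ \rm retired}\sigma_i\leq k/100+1/n.
\end{equation}

\medskip\noindent{\em An ordinary round.}
Here $\E|U|=10k$, so $1.5\sum_i\sigma_i\geq8.9k-O(1)$. By~\eqref{eq:retired}, the active colors contribute at least $5k$ to $\sum_i\sigma_i$. Hence some active color $i$ has $\sigma_i\geq5k/N=p/4$. Let $g(W)$ be the probability that $\calA_i$ succeeds on $W$. The first test for this color succeeds with probability $\E[g(W)g(W')]$, which is less than $n^{-2}\leq p^2/160$. By Lemma~\ref{lem:popular}, there is a $j\in X$ such that $\calA_i$ succeeds with probability at least $1/12$ conditioned on $j\in W$.

The algorithm estimates this conditional probability within $\pm0.01$ for all active $i$ and all $j\in X$, with total failure probability at most $e^{-n}$. For the pair $(i,j)$ with the largest estimate, it retires $i$ and removes $j_i=j$ from $X$. As $1/12-0.02>1/16$, this ensures~\eqref{eq:inv}.

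\medskip\noindent{\em The last round.}
Here, Proposition~\ref{prop:finders} and $N\leq20000k$ give
\[ \sum_i\log_2\frac1{\rho_i}\geq(1-9.1\cdot10^{-5})N-14k-O(1)\geq N-15.82k-O(1). \]
On the other hand, each of the $N-16k$ active colors contributes at most $1+O(n^{-2})$ to this sum. By~\eqref{eq:retired}, the retired colors together contribute at most $0.03k$. This is a contradiction for large $k$, so some test of the last round has success probability at least $n^{-2}$.

There are at most $n$ rounds, and each takes polynomial time. The algorithm fails with probability at most $ne^{-n}$.
\end{proof}

\section{A Query Lower Bound}\label{sec:lower}

In this section we use the normalized inner product $\ip xy=\frac1N\sum_jx_jy_j$ on $\mathbb R^N$, and write $\|x\|=\sqrt{\ip xx}$. The norm $\|\cdot\|_\infty$ is the usual one.

\subsection{A Hard Fixed Point Problem}

We need a variant of the lower bounds of~\cite{HPV,Rubinstein} in which every single output coordinate is Lipschitz with respect to $\|\cdot\|$. We include a full proof.

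\begin{lemma}\label{lem:brouwer}
There is a constant $\Lambda$ such that the following task requires $2^{\Omega(N)}$ randomized queries. Given oracle access to a map $f:[-1,1]^N\to[-1,1]^N$ with $\|f(x)-f(y)\|_\infty\leq\Lambda\|x-y\|$ for all $x,y$, find a point $x$ with $\|f(x)-x\|\leq10^{-3}$.
\end{lemma}

\begin{proof}
A random choice gives a set $V\subseteq\{\pm1\}^N$ of size $2^{\Omega(N)}$ with $|\ip uv|\leq0.01$ for all distinct $u,v\in V$. Let $T=\lfloor|V|^{1/3}\rfloor$, and let $v_0,\ldots,v_T$ be a uniformly random sequence of distinct vectors of $V$. Let $\gamma$ be the piecewise linear curve with $\gamma(j)=v_j$, extended to be constant on $(-\infty,0]$ and on $[T,\infty)$. For $t,t'\in[0,T]$ and $s\in[0,1]$, we have
\begin{equation}\label{eq:curve}
\|\gamma(t)-\gamma(t')\|\geq\tfrac25\min(1,|t-t'|),\qquad\|\gamma(t)-s\gamma(t')\|\geq\tfrac25\ \mbox{ if }t'\leq t-1.
\end{equation}
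Indeed, each difference has the form $\sum_jc_jv_j$ with at most four nonzero terms, so its squared norm is at least $0.97\sum_jc_j^2$. For the first difference with $|t-t'|\leq1$, we have $\sum_jc_j^2\geq|t-t'|^2/2$. If $t'\leq t-1$, write $t=j+\alpha$ with $j=\lfloor t\rfloor$. Then $c_{j+1}=\alpha$ and $c_j\geq1-2\alpha$, so $c_j^2+c_{j+1}^2\geq1/5$.

\medskip\noindent{\em Position along the curve.}
Let $d=d(x)$ be the distance from $x$ to the curve, attained at $t_0\in[0,T]$. Call $t\in[0,T]$ {\em admissible} for $x$ if $D_t=\|x-\gamma(t)\|\leq1/5$. When $d\leq0.03$, let $\theta=\theta(x)$ be the minimum of $t+5D_t$ over the admissible $t$. By~\eqref{eq:curve}, an admissible $t$ then satisfies $|t-t_0|\leq2.5(D_t+d)$, and so $t+5D_t\geq t_0+2.5(D_t-d)$. It follows that
\[ t_0\leq\theta\leq t_0+5d, \]
and that a minimizer has $D_t\leq3d\leq0.09$. A minimizer for $x$ is thus admissible for all points near $x$, which shows that $\theta$ is locally $5$-Lipschitz on its domain.

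\medskip\noindent{\em The map.}
Put $u=100d$ and $h=\max(0,\min(1,3-\theta))$, and define
\[ f(x)=\begin{cases}
\gamma(\theta+3-6u)&\mbox{if }u\leq1,\\
\max(2-u,h)\cdot\gamma(\theta-3)&\mbox{if }1\leq u\leq2,\\
\max(u-2,h)\cdot v_0&\mbox{if }2\leq u\leq3,\\
v_0&\mbox{if }u\geq3.
\end{cases} \]
The cases agree on their overlaps. For $u=2$ this is because $h>0$ implies $\gamma(\theta-3)=v_0$. The curve is $2$-Lipschitz in $\|\cdot\|_\infty$. Hence $f$ is locally Lipschitz from $\|\cdot\|$ to $\|\cdot\|_\infty$ on each of the four closed regions, with an absolute constant $\Lambda$. Since the cube is convex, $f$ is $\Lambda$-Lipschitz on all of it.

Suppose that $\|f(x)-x\|\leq10^{-3}$. Write $f(x)=s\gamma(t')$ as in the definition, with $t'\in[0,T]$. If $s<1$, then $1<u<3$ and $\theta>2$, so $t'\leq\max(\theta-3,0)\leq t_0-1$. Then~\eqref{eq:curve} gives $\|f(x)-x\|\geq0.4-0.03$, a contradiction. So $s=1$, and $f(x)$ lies on the curve. Thus $d\leq10^{-3}$, the first case applies, and $t'\geq\min(T,t_0+2)$. However, $\|\gamma(t')-\gamma(t_0)\|\leq0.002$, so $|t'-t_0|<1$ by~\eqref{eq:curve}. We conclude that $t'=T$, that is, $\|x-v_T\|\leq10^{-3}$.

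\medskip\noindent{\em Queries.}
Reveal $V$ and $v_0$ in advance. A {\em probe} of a vector $v\in V$ reports whether $v$ is in the sequence. If $v=v_j$, it also reveals the sequence up to index $\min(j+4,T)$.

For any $x$, at most $20$ vectors $v\in V$ satisfy $\ip xv\geq1/4$, because summing $\ell$ such vectors gives $\ell/4\leq\sqrt{\ell+0.01\ell^2}$. If $t$ is admissible for $x$, then an integer $j$ nearest to $t$ satisfies $\ip x{v_j}\geq1/4$. Probing these at most $20$ vectors thus determines all the admissible $t$. It therefore determines whether $d\leq0.03$, and in that case also $d$, $\theta$, and $\gamma$ up to $\theta+3\leq t_0+3.15$. So $f(x)$ can be computed with $20$ probes. If $x$ is a solution, then one of them is a probe of $v_T$.

Consider any strategy that makes at most $T/5$ probes. Until it probes an unrevealed member of the sequence, each probe extends the revealed prefix by at most four vectors, so $v_T$ stays unrevealed. Until then, the rest of the sequence is also uniformly distributed over the vectors that were neither probed nor revealed. Each probe therefore hits an unrevealed member with probability at most $T/(|V|-2T)$. Hence $v_T$ is probed with probability $o(1)$, and $\Omega(T)$ queries to $f$ are needed.
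\end{proof}

\subsection{The Coloring}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $g$ be a large integer constant, and let $b$ be a constant multiple of $g$ that is sufficiently large in terms of $g$ and $\Lambda$. For a multiple $N$ of $2g$, put
\[ n=2bN,\qquad k=bN-\frac N2-\frac Ng,\qquad m=N+\frac Ng. \]
Then $m=n-2k-N/g\leq n-(2+\delta)k$ for $\delta=1/(bg)$. Given $f$ as in Lemma~\ref{lem:brouwer}, we define an $m$-coloring of $S(n,k)$ in which each color is computed with one query to $f$. We then show that every monochromatic edge yields a solution for $f$.

\medskip\noindent{\em Signs, blocks, and windows.}
Encode a stable $k$-set $A$ by a cyclic sequence $s(A)$ of length $bN$. Its $i$th entry is $+1$ if $2i-1\in A$, is $-1$ if $2i\in A$, and is $0$ otherwise. The sequence has $N/2+N/g\leq N$ zeros. A {\em sign change} is a pair of entries of opposite signs with only zeros between them. By stability, every change from $-1$ to $+1$ passes over a zero. So there are at most $N+2N/g$ sign changes in total.

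Split the sequence into $N$ consecutive {\em blocks} of length $b$, and the blocks into $N/g$ {\em groups} of size $g$. A block is {\em clean} if it has at most $g^2$ zeros. Let $\mu_j$ be the absolute value of the average of block $j$, and define $x(A)\in[-1,1]^N$ by
\[x_j(A)=\max(-1,\min(1,4\mu_j-2)).\]
Put $y=f(x(A))$. The {\em window} of block $j$ consists of the $b/g$ positions that follow its first $\lfloor b(2-y_j)/8\rfloor$ positions. Let $F_j(A)$ be the average of $s(A)$ over this window.

If $A$ and $B$ are disjoint, then $s_i(A)=-s_i(B)$ whenever both are nonzero. Hence $\sum_j|x_j(A)-x_j(B)|\leq8N/b$, and so $\|x(A)-x(B)\|\leq4/\sqrt b$. By the Lipschitz property of $f$, the windows of $A$ and $B$ in any block are shifted by at most $\Lambda\sqrt b/2+1$ positions. Put $\eta=1/(4g)$. If block $j$ is clean for both sets, then
\begin{equation}\label{eq:odd}
|F_j(A)+F_j(B)|\leq\frac{2g^2+\Lambda\sqrt b+2}{b/g}\leq2\eta.
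\end{equation}

\medskip\noindent{\em The colors.}
There is one color for each block and one for each group. A set $A$ is {\em eligible} for the color of block $j$ if this block is clean and $F_j(A)>\eta$. It is eligible for the color of a group $G$ if all the blocks of $G$ are clean and $\sum_{j\in G}F_j(A)<-g\eta$. Give $A$ the first color for which it is eligible, and a fixed arbitrary color if there is none. By~\eqref{eq:odd}, two disjoint sets are never eligible for the same color. So every monochromatic edge has an endpoint $A$ that is eligible for no color.

\medskip\noindent{\em Decoding.}
Consider such a set $A$. At most $N/g^2$ of its blocks are not clean, so all but at most $N/g$ blocks lie in groups consisting of clean blocks. In such a group, every $F_j(A)$ is at most $\eta$ and their sum is at least $-g\eta$. Thus $|F_j(A)|<2g\eta=1/2$. As $b/g\geq2g^2$, each window in the group contains both signs, and hence a sign change.

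This accounts for at least $N-N/g$ sign changes, out of at most $N+2N/g$. Therefore, all but at most $4N/g$ blocks are clean and contain exactly one sign change, which lies in the window. In such a block, the nonzero entries before the window have one sign, and those after it have the other. It follows that
\[\mu_j=1-\frac{2-y_j}{4}\pm O(1/g),\]
and so $|x_j(A)-y_j|=O(1/g)$. Altogether $\|f(x(A))-x(A)\|^2=O(1/g)$, with an absolute hidden constant. For large $g$ this is at most $10^{-6}$, so $x(A)$ is a solution for $f$.

An algorithm that finds a monochromatic edge with $Q$ queries thus solves the task of Lemma~\ref{lem:brouwer} with $Q+2$ queries, by checking both endpoints. Hence $Q\geq2^{\Omega(N)}=2^{\Omega(n)}$.
\end{proof}

\end{document}
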